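\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{\textbf{A short proof of the Hele-Shaw limit\\ for chemotaxis-Navier-Stokes flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Shou and Wu proved that the chemotaxis-Navier-Stokes system with diffusion $\Delta n^m$ has global weak solutions in $\R^d$ for $d\ge2$ and $m\ge3$, and that these converge to a solution of a Hele-Shaw problem as $m\to\infty$. We give a shorter, self-contained proof of both results. One compactness statement, which needs only the basic energy bound, removes the regularization at fixed $m$ and also carries out the limit $m\to\infty$. In both cases the pressure law is read off from the same monotonicity inequality. Almost everywhere convergence of the density is never used, and all dimensions are treated together. The limit theorem holds for every family of weak solutions obeying the energy bound, however it was constructed.
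\end{abstract}

\noindent{\bf Keywords.} Chemotaxis-fluid system; Porous medium diffusion; Incompressible limit; Complementarity relation; Monotonicity method.\\
2020 {\bf MSC.} 35K65; 35Q35; 35Q92; 76D27; 92C17.

\section{Introduction}

Aerobic bacteria swim towards the oxygen that they consume, drift with the surrounding water, and stir that water by their weight. Tuval et al.\ \cite{Tuval} described this by coupling a chemotaxis model to the Navier-Stokes equations. With porous medium diffusion for the cells, the Cauchy problem in $\R^d$, $d\ge2$, is
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\partial_t n+u\cdot\nabla n=\Delta n^m-\nabla\cdot(n\chi(c)\nabla c),\\
&\partial_t c+u\cdot\nabla c=\Delta c-nf(c),\\
&\partial_t u+(u\cdot\nabla)u+\nabla\Pi=\Delta u-n\nabla\phi,\qquad \nabla\cdot u=0,\\
&(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{aligned}
\right.
\end{equation}
The unknowns are the cell density $n\ge0$, the oxygen concentration $c\ge0$, and the velocity $u$ and pressure $\Pi$ of the fluid. The sensitivity $\chi$, the consumption rate $f$ and the potential $\phi$ are given. The cell pressure is
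\begin{equation}\label{law}
P=h_m(n),\qquad h_m(s):=\frac{m}{m-1}s^{m-1},
\end{equation}
so that $\nabla n^m=n\nabla P$. As $m\to\infty$, this law degenerates into the constraint $n\le1$, with a pressure that acts only where $n=1$. Our purpose is to justify this limit by as direct an argument as we can.

\medskip
\noindent\textbf{Chemotaxis-fluid equations.}
For linear diffusion, global weak solutions in three-dimensional domains are due to Winkler \cite{Winkler}. Nonlinear diffusion was studied in \cite{DLM,LiuLorz,ZhangLi}, among many other works, in two or three dimensions and often under structural conditions on $\chi$ and $f$. He, Shou and Wu \cite{HSW} saw that for $m\ge3$ the quantity $\frac1{m-2}\int P$ yields an energy estimate in every dimension, without such conditions and uniformly in $m$.

\medskip
\noindent\textbf{Hele-Shaw limit.}
The stiff pressure limit was established for tumor growth by Perthame, Quir\'os and V\'azquez \cite{PQV}, and for Newtonian aggregation by Craig, Kim and Yao \cite{CKY}. Later proofs \cite{David,HLP,Jacobs} use weak continuity of the product of density and pressure in place of Aronson-B\'enilan estimates.

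For \eqref{CNS}, the limit is the main result of \cite{HSW}, and we know of no other proof. The argument there passes to the limit three times. Two nested regularizations are removed by proving strong convergence of the density, the second by means of Dubinski\u{\i}'s lemma. The limit $m\to\infty$ then uses further estimates, derived separately for $d=2$ and $d\ge3$, and separate arguments for $n_\infty\le1$, for the equality of the limits of $P_m$ and $n_m^m$, and for the two remaining graph relations.

\medskip
\noindent\textbf{Our contributions.}
We replace these three limit procedures by Proposition~\ref{compact}. It rests on two facts that hold for every $m$:
\begin{equation}\label{two}
n^m=\Big(1-\frac1m\Big)nP,\qquad (n-s)\big(P-h_m(s)\big)\ge0\quad\text{for all }s\ge0.
\end{equation}
By the first, every flux in \eqref{CNS} is a product of two quantities controlled by the energy. This bounds all the time derivatives at once, and the product $nP$ passes to the limit. The second then passes to the limit as well. It returns the law \eqref{law} if $m$ is fixed, and the Hele-Shaw graph if $m\to\infty$. A single regularization suffices, because a time delay in the drifts decouples the system.

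The tools are known, and the simplification lies in how they are combined.
\begin{itemize}
\item The energy estimate of Lemma~\ref{energy} is that of \cite{HSW}. The bounds of Section~\ref{sec:unif} also appear there.
\item Identifying a monotone relation from a weakly continuous product is Minty's device \cite{Minty}, in the form used by Moussa \cite{Moussa} and by Andreianov, Canc\`es and Moussa \cite{ACM}. Jacobs \cite{Jacobs} treats both existence and incompressible limits for cross-diffusion systems through the dual relation between density and pressure.
\item Delayed mollification comes from Caffarelli, Kohn and Nirenberg \cite{CKN}. Exponential averaging in time is a standard tool for degenerate diffusion \cite{KL,BLS}.
\item As in \cite{HSW}, which builds on \cite{David}, the complementarity relation is drawn from the limit equation itself. We do this at a fixed time by differentiating at a maximum, an argument found in Di Marino and M\'esz\'aros \cite[Section~2]{DM}.
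\end{itemize}

\noindent\textbf{Organization of this article.}
Section~\ref{sec:main} states the theorems. Section~\ref{sec:exist} proves the energy estimate and the compactness result, and deduces existence. Section~\ref{sec:HS} treats $m\to\infty$. The regularized problem is solved in Appendix~\ref{app:A}, and Appendix~\ref{app:B} contains three standard lemmas.

\section{Main results}\label{sec:main}

We write $Q_T=\R^d\times(0,T)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$ and $L^p_TX=L^p(0,T;X)$. Function spaces are taken over $\R^d$ unless a ball $B$ is indicated.

\begin{defn}\label{weak}
A triple $(n,c,u)$ with $n,c\ge0$ and $\nabla\cdot u=0$ is a global weak solution of \eqref{CNS} if, for all $T>0$, all $\varphi\in C_c^\infty(\R^d\times[0,T))$ and all divergence-free fields $\psi$ of the same class, the following terms are integrable and
\begin{align*}
&\iint_{Q_T}\Big(n\partial_t\varphi+n\big(u+\chi(c)\nabla c\big)\cdot\nabla\varphi+n^m\Delta\varphi\Big)+\int n_0\varphi(0)=0,\\
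&\iint_{Q_T}\Big(c\,\partial_t\varphi+cu\cdot\nabla\varphi+c\Delta\varphi-nf(c)\varphi\Big)+\int c_0\varphi(0)=0,\\
&\iint_{Q_T}\Big(u\cdot\partial_t\psi+(u\otimes u):\nabla\psi+u\cdot\Delta\psi-n\nabla\phi\cdot\psi\Big)+\int u_0\cdot\psi(0)=0.
\end{align*}
\end{defn}

\paragraph{Assumptions.} The coefficients satisfy
\begin{equation}\label{H1}\tag{H$_1$}
\chi,f\in W^{1,\infty}(\R_+),\qquad f\ge0,\qquad \phi\in W^{1,\infty}(\R^d).
\end{equation}
For constants $C_0,c_B>0$ that do not depend on $m$, the data satisfy
\begin{equation}\label{H2}\tag{H$_2$}
\begin{gathered}
n_0\ge0,\qquad 0\le c_0\le c_B,\qquad \nabla\cdot u_0=0,\\
\|n_0\|_1,\ \|n_0\|_{m-1},\ \|c_0\|_1,\ \|c_0\|_{H^1},\ \|u_0\|_2\ \le C_0.
\end{gathered}
\end{equation}

\begin{theorem}[Global existence]\label{thm1}
Let $d\ge2$ and $m\ge3$. Assume \eqref{H1}, \eqref{H2} and $f(0)=0$. Then \eqref{CNS} has a global weak solution with $0\le c\le c_B$ such that, for every $T>0$,
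\begin{equation}\label{E1}
\|n\|_{L^\infty_T(L^1\cap L^{m-1})}+\|c\|_{L^\infty_T(L^1\cap L^\infty\cap H^1)\cap L^2_TH^2}+\|u\|_{L^\infty_TL^2\cap L^2_TH^1}\le C_T
\end{equation}
and
\begin{equation}\label{E2}
\frac{1}{m-2}\|P\|_{L^\infty_TL^1}+\|\nabla P\|_{L^2(Q_T)}^2\le C_T\Big(1+\frac{\|n_0\|_{m-1}^{m-1}}{m-2}\Big).
\end{equation}
The constant $C_T$ depends on $T,d,C_0,c_B,\chi,f,\phi$, but not on $m$.
\end{theorem}

\begin{remark}
The bounds \eqref{E1}--\eqref{E2} are those of \cite[Theorem~2.1]{HSW}, written term by term and with the dependence on $T$ made explicit. The condition $f(0)=0$ is not listed there, but the proof that $c\ge0$ needs it, and it cannot be dropped. Indeed, for $f\equiv1$, integrating the first two equations gives $\int c(t)=\int c_0-t\int n_0$, which becomes negative unless $n_0=0$. Theorem~\ref{thm2} does not use this condition.
\end{remark}

Let $\PP=\mathrm{Id}+\nabla(-\Delta)^{-1}\nabla\cdot$ be the Leray projector, which is bounded on every $H^s$. Divergence-free test fields are dense in $\PP H^s$. So for solutions satisfying \eqref{E1}, the last identity of Definition~\ref{weak} says that
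\[
\partial_tu=\Delta u-\PP\big(\nabla\cdot(u\otimes u)+n\nabla\phi\big),\qquad u(0)=u_0.
\]
Equivalently, the momentum equation holds against all test fields, with
\begin{equation}\label{Pi}
\Pi=(-\Delta)^{-1}\nabla\cdot\nabla\cdot(u\otimes u)+(-\Delta)^{-1}\nabla\cdot(n\nabla\phi).
\end{equation}

We now index solutions and data by $m$, and assume in addition that
\begin{equation}\label{H3}\tag{H$_3$}
\begin{gathered}
\sup_m\|n_{m,0}\|_{m+1}^{m+1}<\infty,\\
(n_{m,0},c_{m,0},u_{m,0})\to(n_{\infty,0},c_{\infty,0},u_{\infty,0})\quad\text{in }L^1\times L^1\times L^2.
\end{gathered}
\end{equation}
The limit problem consists of the system
\begin{equation}\label{HS}
\left\{
\begin{aligned}
&\partial_t n_\infty+u_\infty\cdot\nabla n_\infty=\Delta P_\infty-\nabla\cdot(n_\infty\chi(c_\infty)\nabla c_\infty),\\
&\partial_t c_\infty+u_\infty\cdot\nabla c_\infty=\Delta c_\infty-n_\infty f(c_\infty),\\
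&\partial_t u_\infty+(u_\infty\cdot\nabla)u_\infty+\nabla\Pi_\infty=\Delta u_\infty-n_\infty\nabla\phi,\qquad\nabla\cdot u_\infty=0,\\
&(n_\infty,c_\infty,u_\infty)|_{t=0}=(n_{\infty,0},c_{\infty,0},u_{\infty,0}),
\end{aligned}
\right.
\end{equation}
the graph relations
\begin{equation}\label{graph}
0\le n_\infty\le1,\qquad(1-n_\infty)P_\infty=0,\qquad(1-n_\infty)\nabla P_\infty=0,
\end{equation}
and the complementarity relation $P_\infty\big(\Delta P_\infty-\nabla\cdot(\chi(c_\infty)\nabla c_\infty)\big)=0$. In the sense of distributions, the last one reads
\begin{equation}\label{CR}
\iint_{Q_T}\big(\nabla P_\infty-\chi(c_\infty)\nabla c_\infty\big)\cdot\nabla(\varphi P_\infty)=0\qquad\text{for all }\varphi\in C_c^\infty(Q_T).
\end{equation}
We set $(p_1,q_1)=\big(\frac{2(d-1)}d,\frac{d-1}{d-2}\big)$ if $d\ge3$, and $(p_1,q_1)=(\frac32,3)$ if $d=2$.

\begin{theorem}[Hele-Shaw limit]\label{thm2}
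Let $d\ge2$ and assume \eqref{H1}--\eqref{H3}. For $m\ge\max\{d+1,5\}$, let $(n_m,c_m,u_m)$ be any global weak solutions of \eqref{CNS} that satisfy \eqref{E1}--\eqref{E2} with $C_T$ independent of $m$, for instance those of Theorem~\ref{thm1}. Define $P_m$ by \eqref{law} and $\Pi_m$ by \eqref{Pi}. Then every sequence $m\to\infty$ has a subsequence along which, for all $T>0$, $q\in(1,\infty)$ and $p\in[1,\frac{2d}{d-2})$,
\begin{equation}\label{conv}
\left\{
\begin{aligned}
&u_m\to u_\infty&&\text{strongly in }L^2_TL^2_{\rm loc},\\
&c_m\to c_\infty&&\text{strongly in }L^2_TW^{1,p}_{\rm loc},\\
&\Pi_m\rightharpoonup\Pi_\infty&&\text{weakly in }L^{p_1}_TL^{q_1},\\
&P_m\rightharpoonup P_\infty,\quad n_m^m\rightharpoonup P_\infty&&\text{weakly in }L^2_TH^1,\\
&n_m\rightharpoonup n_\infty&&\text{weakly-$*$ in }L^\infty_TL^q,\\
&n_m\to n_\infty&&\text{strongly in }L^2_T\dot H^{-1}_{\rm loc}.
\end{aligned}
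\right.
\end{equation}
The limit solves \eqref{HS} in the sense of distributions, satisfies \eqref{graph} almost everywhere, and satisfies \eqref{CR}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.2]{HSW}, whose proof also extracts subsequences. Convergence in $\dot H^{-1}_{\rm loc}$ means convergence in $H^{-1}(B)$ for every ball $B$, where $H^{-1}(B)$ is the dual of $H^1_0(B)$ with the norm $\|\nabla\cdot\|_{L^2(B)}$. For $d=2$ we read $\frac{2d}{d-2}$ as $\infty$.
\end{remark}

\section{Global existence}\label{sec:exist}

Let $J_\eps\ge0$ be an even mollifier supported in $\{|x|\le\eps\}$. For $0<\eps\le1$, put
\[
R_\eps z(t)=J_\eps*z(t-\eps)\quad\text{if }t\ge\eps,\qquad R_\eps z(t)=0\quad\text{if }t<\eps,
\]
and let $R_0=\mathrm{Id}$. The operator $R_\eps$ commutes with space derivatives and does not increase the norm of $L^p_TL^2$. Consider
\begin{equation}\label{S}
\left\{
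\begin{aligned}
&\partial_tn+\nabla\cdot\big(n(v+b)\big)=\Delta n^m+\eps\Delta n,\\
&\partial_tc+\nabla\cdot(cv)=\Delta c-nf(c),\\
&\partial_tu+\PP\nabla\cdot(v\otimes u)=\Delta u-\PP(n\nabla\phi),\qquad\nabla\cdot u=0,\\
&v=R_\eps u,\qquad b=R_\eps\big(\chi(c)\nabla c\big),
\end{aligned}
\right.
\end{equation}
where $\nabla\cdot(v\otimes u)=(v\cdot\nabla)u$. Weak solutions are understood as in Definition~\ref{weak}. For $\eps=0$ this is \eqref{CNS}. For $\eps>0$ the drifts depend only on the past, so the three equations can be solved one after another. This is done in Appendix~\ref{app:A}, with the following outcome. Let
\[
\mathcal W_T=\{z\in L^2_TH^1:\ \partial_tz\in L^2_TH^{-1}\}\subset C([0,T];L^2).
\]

\begin{prop}\label{approx}
Under the hypotheses of Theorem~\ref{thm1}, and for $0<\eps\le1$, system \eqref{S} has a global solution with data $(J_\eps*n_0,c_0,u_0)$ such that, for all $T>0$,
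\[
0\le n\in\mathcal W_T\cap L^\infty(Q_T),\qquad c\in L^2_TH^2,\qquad\partial_tc\in L^2(Q_T),\qquad u\in\mathcal W_T.
\]
Moreover, $0\le c\le c_B$, $\|n(t)\|_1\le C_0$ and $\|c(t)\|_1\le C_0$.
\end{prop}

\subsection{Uniform energy estimates}

\begin{lemma}\label{energy}
The solutions of Proposition~\ref{approx} satisfy \eqref{E1}--\eqref{E2} with $C_T$ independent of $\eps$ and $m$.
\end{lemma}

\begin{proof}
We test four times, always using $\nabla\cdot v=0$. First, test the oxygen equation with $c$. Since $f\ge0$, we get $\|c(t)\|_2\le C_0$ and $\|\nabla c\|_{L^2(Q_T)}\le C_0$. Hence $\|b\|_{L^2(Q_T)}^2\le A:=\|\chi\|_\infty^2C_0^2$.

Second, test the cell equation with $\beta(n)=\frac m{m-2}n^{m-2}$. Lemma~\ref{chain} allows this because $n$ is bounded and $m\ge3$. The primitive of $\beta$ is $h_m/(m-2)$, and $n\nabla\beta(n)=\nabla P$. The term containing $\eps$ has the favorable sign, so
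\[
\frac1{m-2}\frac d{dt}\int P+\|\nabla P\|_2^2\le\int(v+b)\cdot\nabla P=\int b\cdot\nabla P\le\frac12\|\nabla P\|_2^2+\frac12\|b\|_2^2.
\]
Integration in time gives \eqref{E2}. It also gives $\|n(t)\|_{m-1}^{m-1}\le C_0^{m-1}+mA$, so that
\[
\|n(t)\|_{m-1}\le C_0+(mA)^{1/(m-1)}\le C.
\]
Since $\|n(t)\|_1\le C_0$ and $m-1\ge2$, it follows that $\|n(t)\|_2\le C$.

Third, test the fluid equation with $u$:
\[
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le\|\nabla\phi\|_\infty\|n\|_2\|u\|_2.
\]
This bounds $u$, and therefore $v$, in $L^\infty_TL^2\cap L^2_TH^1$.

Fourth, test the oxygen equation with $-\Delta c$. Integrating by parts twice,
\[
\int(v\cdot\nabla c)\Delta c=-\sum_{i,k}\int\partial_kv^i\,\partial_ic\,\partial_kc=\sum_{i,k}\int c\,\partial_kv^i\,\partial_{ik}c\le c_B\|\nabla v\|_2\|\Delta c\|_2,
\]
where we used $\|\nabla^2c\|_2=\|\Delta c\|_2$. Hence
\[
\frac d{dt}\|\nabla c\|_2^2+\|\Delta c\|_2^2\le2c_B^2\|\nabla v\|_2^2+2\|f\|_\infty^2\|n\|_2^2,
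\]
which completes \eqref{E1}.
\end{proof}

\subsection{Compactness}

The next statement covers both $\eps\to0$ and $m\to\infty$. We use the convention $1/\infty=0$.

\begin{prop}\label{compact}
Assume \eqref{H1}. Let $\eps_j\in[0,1]$ tend to $0$, and let $m_j\in[3,\infty)$ tend to $m\in[3,\infty]$. Let $(n_j,c_j,u_j)$ be global weak solutions of \eqref{S} with parameters $(m_j,\eps_j)$, whose data converge in $L^1_{\rm loc}$, and put $P_j=h_{m_j}(n_j)$. Suppose that, for each $T$, \eqref{E1} holds uniformly in $j$ and $\nabla P_j$ is bounded in $L^2(Q_T)$.

Then there is a subsequence along which, for every $T$, every ball $B$ and every $p\in[1,\frac{2d}{d-2})$,
\begin{gather}
n_j\rightharpoonup n\ \text{ weakly-$*$ in }L^\infty_TL^2,\qquad P_j\rightharpoonup P\ \text{ weakly in }L^2_TH^1,\label{c1}\\
(n_j,c_j,u_j)\to(n,c,u)\ \text{ strongly in }L^2_T\big(H^{-1}(B)\times W^{1,p}(B)\times L^2(B)\big),\label{c2}\\
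n_j^{m_j}\to(1-\tfrac1m)nP\ \text{ in the sense of distributions}.\label{c3}
\end{gather}
The limit is a weak solution of \eqref{CNS}, with the limiting data and with $n^m$ replaced by $(1-\frac1m)nP$. Moreover, almost everywhere,
\begin{equation}\label{c4}
P=h_m(n)\quad\text{if }m<\infty,\qquad\quad 0\le n\le1,\ \ (1-n)P=0\quad\text{if }m=\infty.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: extraction.}
Since $m_j\ge3$, the densities are bounded in $L^\infty_T(L^1\cap L^2)$. Lemma~\ref{poincare} then bounds $P_j$ in $L^2_TH^1$. Each of the fluxes
\[
n_j(v_j+b_j),\qquad n_j^{m_j}=(1-\tfrac1{m_j})n_jP_j,\qquad c_jv_j,\qquad v_j\otimes u_j
\]
is the product of a factor bounded in $L^\infty_TL^2$ and a factor bounded in $L^2_TL^2$. They are therefore bounded in $L^2_TL^1\subset L^2_TH^{-d}$. The functions $n_j$, $c_j$, $u_j$, $n_jf(c_j)$ and $n_j\nabla\phi$ are bounded in $L^2_TL^2$. By \eqref{S}, all three time derivatives are bounded in $L^2_TH^{-d-2}$.

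The embeddings $L^2(B)\subset H^{-1}(B)$, $H^2(B)\subset W^{1,p}(B)$ and $H^1(B)\subset L^2(B)$ are compact. We apply Lemma~\ref{aubin} to them, taking $p\ge2$ without loss of generality. Weak compactness and a diagonal extraction give \eqref{c1} and \eqref{c2}, with $n,c,P\ge0$.

\emph{Step 2: the equations.}
If $\varphi\in C_c^\infty(B\times[0,T))$, then $\varphi P_j\rightharpoonup\varphi P$ in $L^2_TH^1_0(B)$. Pairing this with the strong convergence of $n_j$ in the dual space, we find
\begin{equation}\label{product}
\iint n_jP_j\,\varphi\to\iint nP\,\varphi.
\end{equation}
This proves \eqref{c3}.

Since $\chi$ and $f$ are bounded and Lipschitz, \eqref{c2} shows that $f(c_j)\to f(c)$ and $\chi(c_j)\nabla c_j\to\chi(c)\nabla c$ in $L^2_TL^2_{\rm loc}$. Whenever $z_j\to z$ in this space, also
\[
R_{\eps_j}z_j-z=R_{\eps_j}(z_j-z)+(R_{\eps_j}z-z)\to0.
\]
Thus $v_j\to u$ and $b_j\to\chi(c)\nabla c$ in $L^2_TL^2_{\rm loc}$. Apart from $n_j^{m_j}$, every nonlinear term of the weak formulation is now the product of a weakly and a strongly convergent factor. As $\eps_jn_j\to0$, the three identities pass to the limit.

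\emph{Step 3: the pressure law.}
Fix $s\ge0$. Because $h_{m_j}$ is increasing,
\begin{equation}\label{minty}
(n_j-s)\big(P_j-h_{m_j}(s)\big)\ge0.
\end{equation}
By \eqref{c1} and \eqref{product}, $(n_j-s)P_j\to(n-s)P$ in the sense of distributions. We take $s$ rational, so that the limits of \eqref{minty} hold outside a common null set.

If $m<\infty$, we obtain $(n-s)(P-h_m(s))\ge0$. Letting $s\downarrow n$ gives $P\le h_m(n)$. Letting $s\uparrow n$ gives $P\ge h_m(n)$ where $n>0$, and this is trivial where $n=0$.

Now let $m=\infty$. For $s>1$, divide \eqref{minty} by $h_{m_j}(s)$, which tends to $\infty$. The limit is $s-n\ge0$, so $n\le1$. For $s<1$ we have $h_{m_j}(s)\to0$, and the limit is $(n-s)P\ge0$, so $(n-1)P\ge0$. Since $n\le1$ and $P\ge0$, it follows that $(1-n)P=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Take the solutions of Proposition~\ref{approx} with $\eps_j=1/j$. By Lemma~\ref{energy}, Proposition~\ref{compact} applies with $m_j=m$. The limit satisfies $P=h_m(n)$, hence $(1-\frac1m)nP=n^m$, and so it is a global weak solution of \eqref{CNS}. The bounds \eqref{E1}--\eqref{E2} and $0\le c\le c_B$ are preserved under weak limits. \qed

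\section{Hele-Shaw limit}\label{sec:HS}

Throughout this section the hypotheses of Theorem~\ref{thm2} are in force. Since $s^{m-1}\le s+s^{m+1}$, assumptions \eqref{H2} and \eqref{H3} bound the right side of \eqref{E2} uniformly in $m$. With Lemma~\ref{poincare} we get
\begin{equation}\label{PH1}
\|P_m\|_{L^2_TH^1}\le C_T.
\end{equation}
This is all that Proposition~\ref{compact} requires. The next two bounds serve only to obtain the topologies stated in \eqref{conv} for $\Pi_m$ and $n_m^m$.

\subsection{Uniform estimates}\label{sec:unif}

\begin{lemma}\label{fluidp}
The fluid pressures $\Pi_m$ are bounded in $L^{p_1}_TL^{q_1}$.
\end{lemma}

\begin{proof}
In every dimension $\frac1{p_1}=\frac d2(1-\frac1{q_1})<1$, and the exponent defined by $\frac1r=\frac1{q_1}+\frac1d$ lies in $(1,2)$. The Calder\'on-Zygmund, Hardy-Littlewood-Sobolev and Gagliardo-Nirenberg inequalities, applied to \eqref{Pi}, give
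\[
\|\Pi_m\|_{q_1}\le C\|u_m\|_{2q_1}^2+C\|n_m\|_r\le C\|u_m\|_2^{2-2/p_1}\|\nabla u_m\|_2^{2/p_1}+C\|n_m\|_r.
\]
By \eqref{E1}, the right side is bounded in $L^{p_1}(0,T)$.
\end{proof}

\begin{lemma}\label{nm}
The functions $n_m^m$ are bounded in $L^2_TH^1$.
\end{lemma}

\begin{proof}
Drop the index $m$, and put $w=n^m$ and $G=n(u+\chi(c)\nabla c)$. The cell equation is $\partial_tn=\Delta w-\nabla\cdot G$. For $r=\max\{d,4\}\le m-1$ we have $H^1\subset L^{2r/(r-2)}$, so \eqref{E1} gives
\[
\|G\|_{L^2(Q_T)}\le C\|n\|_{L^\infty_TL^r}\big(\|u\|_{L^2_TH^1}+\|\nabla c\|_{L^2_TH^1}\big)\le C_T.
\]
In view of \eqref{H3} and Lemma~\ref{poincare}, it is enough to show that
\begin{equation}\label{second}
\|\nabla w\|_{L^2(Q_T)}^2\le\|G\|_{L^2(Q_T)}^2+\frac2{m+1}\int n_0^{m+1}.
\end{equation}
Formally, this comes from testing with $w$. For an arbitrary weak solution we test with an average of $w$ instead.

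We know that $n\in L^\infty_TL^4$, $n_0\in L^4$ and $0\le w\le nP\in L^2_TL^{4/3}$. For $\tau>0$, let
\[
z(t)=\frac1\tau\int_t^Te^{(t-s)/\tau}w(s)\,ds\ge0,\qquad\text{so that}\qquad z-\tau\partial_tz=w,\quad z(T)=0.
\]
Write a superscript $\delta$ for convolution with $J_\delta$. The function $J_\delta*z^\delta$ lies in $H^1(0,T;W^{k,4/3})$ for all $k$ and vanishes at $T$, so by density it is an admissible test function. It yields
\[
\iint\nabla w^\delta\cdot\nabla z^\delta=\iint G^\delta\cdot\nabla z^\delta+\iint n^\delta\partial_tz^\delta+\int n_0^\delta z^\delta(0).
\]
The left side equals $\|\nabla z^\delta\|_{L^2(Q_T)}^2+\frac\tau2\|\nabla z^\delta(0)\|_2^2$. Use Young's inequality and let $\delta\to0$:
\[
\frac12\|\nabla z\|_{L^2(Q_T)}^2\le\frac12\|G\|_{L^2(Q_T)}^2+\int\Big(\int_0^Tn\,\partial_tz\,dt+n_0z(0)\Big)dx.
\]
Now $\tau(n-z^{1/m})\partial_tz=(n-z^{1/m})(z-n^m)\le0$. For almost every $x$, the inner bracket is therefore at most
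\[
\int_0^Tz^{1/m}\partial_tz\,dt+n_0z(0)=n_0z(0)-\frac m{m+1}z(0)^{\frac{m+1}m}\le\frac{n_0^{m+1}}{m+1}.
\]
Finally, $z\to w$ in $L^2_TL^{4/3}$ as $\tau\to0$, and \eqref{second} follows.
\end{proof}

\subsection{Proof of the Hele-Shaw limit}

\begin{proof}[Proof of \eqref{conv}, \eqref{HS} and \eqref{graph}]
By \eqref{E1} and \eqref{PH1}, Proposition~\ref{compact} applies with $\eps_j=0$ and $m_j\to\infty$. Call the limit $(n_\infty,c_\infty,u_\infty,P_\infty)$. We obtain the three strong convergences in \eqref{conv}, the weak convergence of $P_m$, and the first two relations in \eqref{graph}. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Since $P_\infty=0$ on $\{n_\infty<1\}$, the third relation in \eqref{graph} follows.

By \eqref{c3}, $n_m^m\to n_\infty P_\infty=P_\infty$ in the sense of distributions, and by Lemma~\ref{nm} this convergence is weak in $L^2_TH^1$. The bound \eqref{E1} controls $n_m$ in $L^\infty_TL^q$ as soon as $m\ge q+1$, which gives the weak-$*$ convergence. By Lemma~\ref{fluidp}, a further subsequence of $\Pi_m$ converges weakly in $L^{p_1}_TL^{q_1}$ for every $T$. This proves \eqref{conv}.

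Proposition~\ref{compact} gives the first two equations of \eqref{HS}, the condition $\nabla\cdot u_\infty=0$, and the initial conditions. The momentum equation with the pressure $\Pi_m$ passes to the limit term by term, by \eqref{conv}.
\end{proof}

\begin{proof}[Proof of \eqref{CR}]
Drop the index $\infty$. Since $0\le n\le1$,
\[
\partial_tn=\nabla\cdot F,\qquad F:=\nabla P-n\big(u+\chi(c)\nabla c\big)\in L^2(Q_T).
\]
Hence $s\mapsto n(s)$ has a representative that is absolutely continuous in $H^{-1}$, with derivative $\nabla\cdot F(s)$ at almost every $s$. By continuity, $0\le n(s)\le1$ for every $s$.

Let $0\le\varphi\in C_c^\infty(Q_T)$. For almost every $t\in(0,T)$, the map $n$ is differentiable at $t$, the function $\zeta=\varphi(t)P(t)\ge0$ belongs to $H^1$, and \eqref{graph} gives $n(t)\zeta=\zeta$ and $n(t)\nabla\zeta=\nabla\zeta$. Fix such a $t$. For all $s$,
\[
\int n(s)\zeta\le\int\zeta=\int n(t)\zeta.
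\]
So $s\mapsto\int n(s)\zeta$ has a maximum at $s=t$, and its derivative there vanishes:
\[
0=\int F(t)\cdot\nabla\zeta=\int\big(\nabla P-u-\chi(c)\nabla c\big)(t)\cdot\nabla\zeta.
\]
The term containing $u$ is zero because $\nabla\cdot u=0$. Integration in $t$ gives \eqref{CR} for $\varphi\ge0$. Every test function is a difference of two nonnegative ones, so Theorem~\ref{thm2} is proved.
\end{proof}

\begin{appendices}

\section{Proof of Proposition \ref{approx}}\label{app:A}

One uniformly parabolic lemma provides both $n$ and $c$. It is classical in nature, and we prove it by the usual perturbation of the heat equation.

\begin{lemma}\label{scalar}
Let $f$ be as in Theorem~\ref{thm1}, and let $\Phi\in C^1([0,\infty))$ satisfy $\Phi(0)=0$ and $\Phi'>0$. Let $V$, $\nabla\cdot V$ and $\mu\ge0$ be bounded on $Q_T$, and put $a=\|\nabla\cdot V\|_{L^\infty(Q_T)}$. For $0\le z_0\in L^1\cap L^\infty$, the problem
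\[
\partial_tz+\nabla\cdot(zV)=\Delta\Phi(z)-\mu f(z),\qquad z(0)=z_0,
\]
has a solution $z\in\mathcal W_T$ with $0\le z(t)\le e^{at}\|z_0\|_\infty$ and $\|z(t)\|_1\le\|z_0\|_1$.
\end{lemma}

\begin{proof}
Continue $\Phi$ affinely outside $[0,e^{aT}\|z_0\|_\infty]$, so that $0<\lambda\le\Phi'\le\Lambda$ on $\R$, and continue $f$ by zero. The upper and lower bounds proved below show that these changes are harmless. For $y\in L^2(Q_T)$, let $z=Sy$ solve
\[
\partial_tz-\Lambda\Delta z=\Delta\big(\Phi(y)-\Lambda y\big)-\nabla\cdot(yV)-\mu f(y),\qquad z(0)=z_0.
\]
We use the norm $|y|_\sigma=\|e^{-\sigma t}y\|_{L^2(Q_T)}$. At the spatial frequency $\xi$, Duhamel's operator is convolution in time with $e^{-\Lambda|\xi|^2t}$. By Young's inequality, its norm for this weight is at most $(\sigma+\Lambda|\xi|^2)^{-1}$. The function $s\mapsto\Phi(s)-\Lambda s$ is $(\Lambda-\lambda)$-Lipschitz, so Plancherel's theorem gives
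\begin{align*}
|Sy-Sy'|_\sigma&\le\Big(1-\frac\lambda\Lambda+\frac{\|V\|_\infty}{2\sqrt{\sigma\Lambda}}+\frac{\|\mu\|_\infty\|f'\|_\infty}\sigma\Big)|y-y'|_\sigma,\\
|\nabla Sy|_\sigma&\le\Big(1-\frac\lambda\Lambda\Big)|\nabla y|_\sigma+C\big(|y|_\sigma+\|z_0\|_2\big).
\end{align*}
For large $\sigma$ the map $S$ is a contraction, and the iterates $S^k0$ stay bounded in $L^2_TH^1$. Its fixed point $z$ solves the equation and belongs to $\mathcal W_T$.

Let $\kappa=\mu f(z)/z$ where $z>0$, and $\kappa=0$ elsewhere. This function is bounded and nonnegative, because $f\ge0$ is Lipschitz and $f(0)=0$. The function $\tilde z=e^{-at}z$ satisfies
\[
\partial_t\tilde z=\nabla\cdot\big(\Phi'(z)\nabla\tilde z\big)-V\cdot\nabla\tilde z-(a+\nabla\cdot V+\kappa)\tilde z.
\]
Test with $y=\min\{\tilde z,0\}$ or with $y=(\tilde z-\|z_0\|_\infty)_+$. In both cases $\tilde zy\ge0$, so
\[
\frac12\frac d{dt}\|y\|_2^2+\lambda\|\nabla y\|_2^2\le\|V\|_\infty\|\nabla y\|_2\|y\|_2.
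\]
As $y(0)=0$, Gr\"onwall's lemma gives $y=0$. This proves the pointwise bounds.

Finally, test with $\omega=e^{-\delta\sqrt{1+|x|^2}}$, where $0<\delta<1$. Since $|\nabla\omega|+|\Delta\omega|\le C\delta\omega$ and $0\le\Phi(z)\le\Lambda z$, we have $\frac d{dt}\int z\omega\le C\delta\int z\omega$. Letting $\delta\to0$ in the resulting bound gives the $L^1$ estimate.
\end{proof}

We construct the solution of \eqref{S} successively on the intervals $I_k=[k\eps,(k+1)\eps]$. On $I_0$ we have $v=b=0$. On $I_k$, $k\ge1$, the fields $v$ and $b$ are mollifications of functions already known in $L^\infty(I_{k-1};L^2)$. They are thus bounded together with their space derivatives, and $\nabla\cdot v=0$. Starting from the values at time $k\eps$, we take three steps.
\begin{enumerate}
\item Lemma~\ref{scalar} with $\Phi(s)=s^m+\eps s$, $V=v+b$ and $\mu=0$ gives $n$.
\item Lemma~\ref{scalar} with $\Phi(s)=s$, $V=v$ and $\mu=n$ gives $c$. Here $a=0$, so $0\le c\le c_B$. Since $\partial_tc-\Delta c\in L^2(I_k;L^2)$ and $c(k\eps)\in H^1$, the $L^2$ theory of the heat equation gives $c\in L^2(I_k;H^2)\cap C(I_k;H^1)$ and $\partial_tc\in L^2(I_k;L^2)$.
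\item The equation for $u$ is linear, with forcing in $L^2(I_k;L^2)$. Its bilinear form $\int\nabla u:\nabla\psi+\int(v\cdot\nabla)u\cdot\psi$ is bounded on $\PP H^1$ and equals $\|\nabla u\|_2^2$ when $\psi=u$. J.-L.~Lions' theorem on coercive linear evolution equations \cite[Theorem~10.9]{Brezis} gives a solution $u\in L^2(I_k;\PP H^1)\cap C(I_k;L^2)$, and the equation shows that $\partial_tu\in L^2(I_k;H^{-1})$.
\end{enumerate}
At time $(k+1)\eps$ we again have $0\le n\in L^1\cap L^\infty$, $c\in L^1\cap H^1$ with $0\le c\le c_B$, and $u\in\PP L^2$. The $L^1$ norms of $n$ and $c$ have not increased. The construction therefore continues for all time. \qed

\section{Preliminary lemmas}\label{app:B}

\begin{lemma}\label{poincare}
Let $0\le n\in L^2$ with $\int n\le M$. Let $0\le w\in L^1_{\rm loc}$ satisfy $\nabla w\in L^2$, and $w\le2n$ on $\{n\le1\}$. Then
\[
\|w\|_2\le2\|n\|_2+C(d,M)\|\nabla w\|_2.
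\]
This applies to $w=h_m(n)$ and to $w=n^m$ for all $m\ge3$.
\end{lemma}

\begin{proof}
We have $w\le2n+(w-2)_+$, and $(w-2)_+$ vanishes outside $\{n>1\}$, a set of measure at most $M$. Tile $\R^d$ by cubes of volume $2M$. On each cube, $(w-2)_+$ vanishes on at least half of the volume, so Poincar\'e's inequality holds for it with a constant $C(d,M)$. Square and sum over the cubes.
\end{proof}

\begin{lemma}[Aubin-Lions, see {\cite[Corollary~4]{Simon}}]\label{aubin}
Let $X\subset E\subset Y$ be Banach spaces, with the first embedding compact and the second continuous. A sequence bounded in $L^2_TX$, whose time derivatives are bounded in $L^2_TY$, is relatively compact in $L^2_TE$.
\end{lemma}

\begin{lemma}[Chain rule]\label{chain}
Let $z\in\mathcal W_T$, and let $\beta$ be Lipschitz with $\beta(0)=0$. Then $t\mapsto\int_{\R^d}\int_0^{z(t,x)}\beta(s)\,ds\,dx$ is absolutely continuous, with derivative $\langle\partial_tz,\beta(z)\rangle_{H^{-1},H^1}$.
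\end{lemma}

\begin{proof}
The integrated identity holds for $J_\delta*z\in H^1(0,T;H^1)$. As $\delta\to0$, $J_\delta*z\to z$ in $\mathcal W_T$ and $\beta(J_\delta*z)\rightharpoonup\beta(z)$ in $L^2_TH^1$, so it passes to the limit.
\end{proof}

\end{appendices}

\end{document}
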